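\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\form}{\mathcal{E}}
\newcommand{\fourier}{\mathcal{F}}
\newcommand{\laplace}{\mathcal{L}}
\newcommand{\domain}{\mathcal{D}}
\newcommand{\ph}{\varphi}
\newcommand{\tph}{\tilde{\varphi}}
\newcommand{\thet}{\vartheta}
\newcommand{\dir}{\mathrm{Dir}}
\newcommand{\neu}{\mathrm{Neu}}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Two-term law for eigenvalues in an interval]{A short proof of the two-term law for eigenvalues of pseudo-differential operators in an interval}
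\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaleta, Kwa\'snicki and Ma{\l}ecki proved that the eigenvalues of $\psi(-\Delta)$ in $(-a, a)$, with zero exterior condition, satisfy $\lambda_n = \psi(\mu_n^2) + O(\frac{1}{n})$ whenever $\psi$ is a complete Bernstein function with $\xi \psi'(\xi) \to \infty$. Here $a \mu_n + \thet_{\mu_n} = \frac{n \pi}{2}$ for an explicit phase shift $\thet_\mu$. We give a short proof of this theorem, which relies only on the min--max principle and two textbook facts about complete Bernstein functions. One more page shows that the error is $O(\frac{1}{n^2})$, and that the growth condition can be dropped.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Two-term asymptotic formulae for eigenvalues in an interval were found for $(-\Delta)^{1/2}$ in~\cite{kkms10}, for $(-\Delta)^{\alpha/2}$ in~\cite{k12} and for $(-\Delta + 1)^{1/2} - 1$ in~\cite{kkm13}. Kaleta, Kwa\'snicki and Ma{\l}ecki~\cite{kkm16} then covered a large class of operators $\psi(-\Delta)$. The purpose of this note is to give a short and self-contained proof of their theorem.

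Fix $a > 0$ and a non-constant complete Bernstein function $\psi$. We write $\lambda_1 \le \lambda_2 \le \ldots$ for the eigenvalues of $\psi(-\Delta)$ in $D = (-a, a)$ with zero exterior condition. The phase shift at frequency $\mu > 0$ is
\begin{equation}\label{eq:theta}
 \thet_\mu = \frac{1}{\pi} \int_0^\infty \frac{\mu}{r^2 - \mu^2} \, \log \frac{\psi'(\mu^2) (\mu^2 - r^2)}{\psi(\mu^2) - \psi(r^2)} \, dr ,
\end{equation}
and $\mu_n$ stands for any positive solution of
\begin{equation}\label{eq:mun}
 a \mu_n + \thet_{\mu_n} = \tfrac{n \pi}{2} .
\end{equation}
Solutions exist for $n \ge 2$ (see Section~\ref{sec:wh}), and it does not matter which one is chosen.

\begin{theorem}[{\cite[Theorem~1.1]{kkm16}}]\label{th:main}
Suppose that $\xi \psi'(\xi) \to \infty$ as $\xi \to \infty$. Then
\[
 \lambda_n = \psi(\mu_n^2) + O(\tfrac{1}{n}) \qquad \text{as $n \to \infty$.}
\]
\end{theorem}

In~\cite{kkm16} the growth condition was conjectured to be superfluous, and numerical evidence was reported for an error of order $n^{-2}$ when $\psi(\xi) = \xi^{\alpha/2}$. The lemmas that we use for Theorem~\ref{th:main} also give both improvements for general $\psi$.

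\begin{theorem}\label{th:sharp}
For every non-constant complete Bernstein function $\psi$,
\[
 \lambda_n = \psi(\mu_n^2) + O(\tfrac{1}{n^2}) \qquad \text{as $n \to \infty$.}
\]
\end{theorem}

\begin{example}
The function $\psi(\xi) = \log(1 + \xi)$ violates the growth condition. For this function Theorem~\ref{th:sharp} gives $\lambda_n = 2 \log \frac{n \pi}{2 a} - \frac{4}{n \pi} \thet_{\mu_n} + O(\frac{1}{n^2})$.
\end{example}

\begin{remark}
For $\psi(\xi) = \xi^{\alpha/2}$, $0 < \alpha < 2$, Theorem~\ref{th:sharp} is due to Zhang~\cite[Theorem~1.1]{z26}. He also found the next term, a non-zero multiple of $(-1)^n n^{-2}$, so the exponent in Theorem~\ref{th:sharp} cannot be improved.
\end{remark}

To our knowledge, the only earlier proof of Theorem~\ref{th:main} is the original one. It follows the scheme of~\cite{kkms10}: an approximate eigenfunction is glued from two eigenfunctions for the half-line, and then the index of the nearby eigenvalue is identified. The first step uses the half-line theory of~\cite{k11,kmr13}, a lemma on boundary values of complete Bernstein functions, and pointwise bounds for singular integrals from~\cite{kkm13}. The second needs estimates of $\liminf \thet_\mu$, of $\frac{d}{d\mu} \thet_\mu$ and of the trace of the heat semigroup.

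A better tool for the second step is now known, namely Dirichlet--Neumann bracketing. Its upper half is due to DeBlassie~\cite{d04} and Chen and Song~\cite{cs05}; see also~\cite{mn14}. The lower half was proved by Nazarov~\cite{n21} for fractional powers, and by Kwa\'snicki and Wszo{\l}a~\cite{kw26} for complete Bernstein functions. Zhang~\cite{z26} combined bracketing with the gluing construction for the fractional Laplace operator, and Wszo{\l}a~\cite{w26} used both tools for Toeplitz matrices. In~\cite{z26} the first step still rests on the half-line theory and on pointwise bounds for singular integrals.

We keep the scheme of~\cite{kkms10} and, up to the choice of a cut-off function $\chi$, the same approximate eigenfunction $\tph$. The main simplification is that its error is computed exactly. Let $F(x) = \sin(\mu x + \thet_\mu) - G(x)$ be the half-line eigenfunction of~\cite{k11}, extended by zero, and let $H = \chi G$ be the smooth tail of $G$. For $\mu = \mu_n$, on the whole real line,
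\[
 \tph(x) = \bigl[ F(a + x) \pm F(a - x) - \sin(\mu x + \tfrac{n \pi}{2}) \bigr] + \bigl[ H(a + x) \pm H(a - x) \bigr] .
\]
The first bracket solves the eigenvalue equation in $D$, so the whole error comes from $H$, and $H$ is controlled by a single application of $1 - t \le e^{-t}$. We carry this out on the Fourier side, where nothing about the half-line problem has to be known in advance. For the second step we apply bracketing to even and odd functions separately. Within one parity class the resulting intervals are well separated, and so all we need to know about the size of the phase shift is that $0 \le \thet_\mu \le \frac{\pi}{2}$.

Section~\ref{sec:pre} recalls the definitions and gives short proofs of bracketing (Section~\ref{sec:bracket}) and of the Wiener--Hopf factorisation (Section~\ref{sec:wh}). In Section~\ref{sec:proofs} we construct $\tph$ (Section~\ref{sec:constr}), estimate its error (Section~\ref{sec:est}) and deduce Theorem~\ref{th:main} (Section~\ref{sec:main}). The final Section~\ref{sec:sharp} is needed only for Theorem~\ref{th:sharp}.

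\section{Preliminaries}\label{sec:pre}

Functions of the spatial variable $x$ are real-valued, and functions on $D$ are extended by zero. By $\|\cdot\|$ and $\scalar{\cdot, \cdot}$ we denote the norm and the inner product of $L^2$. We write $\fourier u(\xi) = \int_\R u(x) e^{-i \xi x} dx$ and $\laplace u(z) = \int_0^\infty u(x) e^{-z x} dx$. The letter $C$ denotes positive constants which depend only on $a$ and $\psi$.

\subsection{Complete Bernstein functions}

These are the functions
\begin{equation}\label{eq:cbf}
 f(z) = f(0) + c z + \int_{(0, \infty)} \frac{z}{z + s} \, \rho(ds) ,
\end{equation}
where $f(0), c \ge 0$ and $\rho$ is a non-negative measure with $\int (1 + s)^{-1} \rho(ds) < \infty$. Such an $f$ is holomorphic off $(-\infty, 0]$, and in the half-plane $\real z \ge 0$ it is continuous and satisfies $\real f(z) \ge f(0)$. On $(0, \infty)$ it is concave and increasing (strictly, unless it is constant), and $f(\xi) / \xi$ is non-increasing. We use two standard facts.
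\begin{enumerate}
\item[(a)] If $c \ge 0$, $\rho$ is as above and $g(\xi) = c + \int_{(0, \infty)} (\xi + s)^{-1} \rho(ds)$ is not identically zero, then $1 / g$ is a complete Bernstein function \cite[Theorem~7.3]{ssv}.
\item[(b)] Complete Bernstein functions with $f(0) = 1$ are precisely the functions
\[
 f(z) = \exp \int_0^\infty \frac{z}{z + s} \, \frac{\eta(s)}{s} \, ds ,
\]
where $\eta$ is measurable, $0 \le \eta \le 1$ and $\int_0^1 s^{-1} \eta(s) ds < \infty$ (this is \cite[Theorem~6.10]{ssv}, normalised at $z = 0$).
\end{enumerate}

Adding a constant to $\psi$ does not change $\thet_\mu$, and it shifts $\lambda_n$ and $\psi(\mu_n^2)$ by the same amount. We therefore assume that $\psi(0) = 0$, and we let $c$ and $\rho$ correspond to $\psi$ in~\eqref{eq:cbf}.

\subsection{The operator $\psi(-\Delta)$ in an interval}\label{sec:op}

Let
\[
 \form(u, v) = \frac{1}{2 \pi} \int_\R \psi(\xi^2) \fourier u(\xi) \fourier v(-\xi) d\xi ,
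\]
let $\domain(\form)$ be the Hilbert space of those $u \in L^2(\R)$ for which $\|u\|^2 + \form(u, u)$ is finite, and let $\domain(\form_D)$ be the closure of $C_c^\infty(D)$ in $\domain(\form)$. The numbers $\lambda_n$ are the eigenvalues of the associated self-adjoint operator $A_D$ on $L^2(D)$. Thus $u \in \domain(A_D)$ and $A_D u = w$ if and only if $u \in \domain(\form_D)$, $w \in L^2(D)$ and $\form(u, g) = \scalar{w, g}$ for all $g \in C_c^\infty(D)$.

Every $u \in \domain(\form)$ which vanishes outside $D$ belongs to $\domain(\form_D)$. Indeed, for $t > 1$ the function $u_t(x) = u(t x)$ satisfies $\form(u_t, u_t) \le t \form(u, u)$ and has compact support in $D$, so $u_t \in \domain(\form_D)$ by mollification. As $t \to 1^+$, $u_t$ tends to $u$ in $L^2(\R)$, and hence weakly in $\domain(\form)$. In particular, $H^1_0(D) \subseteq \domain(\form_D)$.

\subsection{Dirichlet--Neumann bracketing}\label{sec:bracket}

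Put $\kappa_j = \frac{j \pi}{2 a}$. For $j \ge 1$ let
\[
 I_j = [\psi(\kappa_{j-1}^2), \psi(\kappa_j^2)] ,
\]
and let $e_j^\dir$ and $e_j^\neu$ be the functions $\sin(\kappa_j x + \frac{j \pi}{2})$ and $\sin(\kappa_{j-1} x + \frac{j \pi}{2})$, normalised in $L^2(D)$. These are the Dirichlet and Neumann eigenbases of $-\Delta$ in $D$. We say that $u$ has \emph{parity} $\sigma$ if $u(-x) = \sigma u(x)$. Both $e_j^\dir$ and $e_j^\neu$ have parity $(-1)^{j-1}$.

\begin{lemma}[{see~\cite{kw26}}]\label{lem:bracket}
For $u \in \domain(\form_D)$,
\begin{equation}\label{eq:bracket}
 \sum_{j = 1}^\infty \psi(\kappa_{j-1}^2) \scalar{u, e_j^\neu}^2 \le \form(u, u) \le \sum_{j = 1}^\infty \psi(\kappa_j^2) \scalar{u, e_j^\dir}^2 .
\end{equation}
Furthermore, $\lambda_j \in I_j$, and $L^2(D)$ has an orthonormal basis of eigenfunctions $\ph_j$ such that $A_D \ph_j = \lambda_j \ph_j$ and $\ph_j$ has parity $(-1)^{j-1}$.
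\end{lemma}

\begin{proof}
The three members of~\eqref{eq:bracket} are linear in $\psi$. If $c > 0$, then $u \in H^1_0(D)$, and the term $c \xi$ contributes $c \|u'\|^2$ to each of them. It remains to consider $\psi(\xi) = \xi / (\xi + s)$. Since
\[
 \frac{\xi}{\xi + s} \, |q|^2 = \min_p \Bigl( |q - p|^2 + \frac{\xi}{s} \, |p|^2 \Bigr) ,
\]
the three members are then the minima of $\int ((u - v)^2 + s^{-1} (v')^2) dx$ taken, respectively, over $v \in H^1(D)$ with the integral over $D$, over $v \in H^1(\R)$ with the integral over $\R$, and over $v \in H^1_0(D)$ with the integral over $D$ or, equivalently, $\R$. These minima are clearly in non-decreasing order.

The operator $A_D$ commutes with the reflection $x \mapsto -x$. By~\eqref{eq:bracket}, its $k$-th min--max value on even functions lies in $I_{2k-1}$, and its $k$-th min--max value on odd functions lies in $I_{2k}$. Both sequences increase strictly to $\sup \psi \in (0, \infty]$, and $\form(u, u) < \|u\|^2 \sup \psi$ for $u \ne 0$. By the min--max principle \cite[Theorems~XIII.1 and~XIII.2]{rs}, these values are all the eigenvalues of $A_D$, and the eigenfunctions form a complete system.
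\end{proof}

\subsection{The Wiener--Hopf factor}\label{sec:wh}

For $\mu > 0$ we write $\lambda = \psi(\mu^2)$ and, as in~\cite{k11},
\begin{equation}\label{eq:psimu}
 \psi_\mu(\xi) = \frac{\lambda}{\mu^2} \, \frac{\xi - \mu^2}{\psi(\xi) - \lambda} \, ,
\end{equation}
extended continuously to $\xi = \mu^2$. Since
\[
 \frac{\psi(\xi) - \lambda}{\xi - \mu^2} = c + \int_{(0, \infty)} \frac{1}{\xi + s} \, \frac{s \rho(ds)}{\mu^2 + s} \, ,
\]
$\psi_\mu$ is a complete Bernstein function by~(a). We have $\psi_\mu(0) = 1$, and so $M = \sqrt{\psi_\mu(\mu^2)} \ge 1$.

The factorisation in the next lemma is known from~\cite{k11}, and its derivation from~(b) is as in~\cite{ksv12}. The key point is the bound~\eqref{eq:key}.

\begin{lemma}\label{lem:wh}
We have $0 \le \thet_\mu \le \frac{\pi}{2}$, and there is a complete Bernstein function
\[
 \Phi(z) = 1 + b z + \int_{(0, \infty)} \frac{z}{z + s} \, m(ds)
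\]
such that $\Phi(i \xi) \Phi(-i \xi) = \psi_\mu(\xi^2)$ for $\xi \in \R$, and $\Phi(i \mu) = M e^{i \thet_\mu}$. If $\mu \ge 2$, then
\begin{equation}\label{eq:key}
 \int_{(0, \infty)} \frac{m(ds)}{(1 + s)^2} \le \frac{C}{\lambda} \, .
\end{equation}
\end{lemma}

\begin{proof}
Apply~(b) to $\psi_\mu$ and substitute $s^2$ for $s$. This gives a function $\eta$ as in~(b) such that
\[
 \log \psi_\mu(\xi^2) = 2 \int_0^\infty \frac{\xi^2}{\xi^2 + s^2} \, \frac{\eta(s)}{s} \, ds . \qquad \text{Define} \quad \Phi(z) = \exp \int_0^\infty \frac{z}{z + s} \, \frac{\eta(s)}{s} \, ds .
\]
By~(b), $\Phi$ is a complete Bernstein function with $\Phi(0) = 1$. Separating real and imaginary parts in the exponent, we get
\[
 \Phi(i \xi) = \sqrt{\psi_\mu(\xi^2)} \, \exp \biggl( i \int_0^\infty \frac{\xi \eta(s)}{\xi^2 + s^2} \, ds \biggr) .
\]
The logarithm in~\eqref{eq:theta} equals $\log \psi_\mu(r^2) - \log \psi_\mu(\mu^2)$. Hence, by Tonelli's theorem,
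\[
 \thet_\mu = \frac{1}{\pi} \int_0^\infty \!\! \int_0^\infty \frac{2 \mu s \eta(s)}{(r^2 + s^2) (\mu^2 + s^2)} \, ds \, dr = \int_0^\infty \frac{\mu \eta(s)}{\mu^2 + s^2} \, ds \in [0, \tfrac{\pi}{2}] .
\]
This proves all claims except~\eqref{eq:key}. For $\mu \ge 2$, the inequality $1 - t \le e^{-t}$ gives
\begin{align*}
 1 + \int_{(0, \infty)} \frac{m(ds)}{(1 + s)^2} & = \Phi(1) - \Phi'(1) \le \Phi(1) e^{-\Phi'(1) / \Phi(1)} \\
 & = \exp \int_0^\infty \frac{1}{(1 + s)^2} \, \frac{\eta(s)}{s} \, ds \le \psi_\mu(1) \le 1 + \frac{\psi(1)}{\lambda - \psi(1)} \, .
\end{align*}
Since $\lambda \ge \psi(4) > \psi(1)$, \eqref{eq:key} follows.
\end{proof}

After the substitution $r = \mu t$, the integrand in~\eqref{eq:theta} lies between $0$ and $2 \log t / (t^2 - 1)$, because $\psi_\mu(\xi)$ is non-decreasing and $\psi_\mu(\xi) / \xi$ is non-increasing. Thus $\thet_\mu$ is continuous in $\mu$. As $0 \le \thet_\mu \le \frac{\pi}{2}$, equation~\eqref{eq:mun} has a solution for $n \ge 2$, and every solution satisfies
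\begin{equation}\label{eq:window}
 \kappa_{n-1} \le \mu_n \le \kappa_n , \qquad \text{so that} \qquad \psi(\mu_n^2) \in I_n .
\end{equation}

\section{Proofs}\label{sec:proofs}

In this section $n$ is large, so that in particular $\kappa_{n-1} \ge 2$. We put $\mu = \mu_n$, $\thet = \thet_{\mu_n}$ and $\sigma = (-1)^{n-1}$, and we use the objects $\lambda$, $M$, $\Phi$, $b$, $m$ of Section~\ref{sec:wh} for this $\mu$.

\subsection{Approximate eigenfunctions}\label{sec:constr}

Let $G(x) = 0$ for $x \le 0$, and
\[
 G(x) = \frac{1}{M} \int_{(0, \infty)} \frac{\mu s}{\mu^2 + s^2} \, e^{-s x} m(ds) \qquad \text{for $x > 0$.}
\]
The real and imaginary parts of $\Phi(i \mu) = M e^{i \thet}$ are
\[
 M \cos \thet = 1 + \int_{(0, \infty)} \frac{\mu^2 m(ds)}{\mu^2 + s^2} \, , \qquad M \sin \thet = b \mu + \int_{(0, \infty)} \frac{\mu s \, m(ds)}{\mu^2 + s^2} \, .
\]
Hence $0 \le G \le 1$ and $\int_0^\infty G(x) dx \le \frac{1}{\mu}$. Integrating the identity
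\[
 \frac{z}{z + s} = \frac{\mu^2 + s z}{\mu^2 + s^2} - \frac{s (\mu^2 + z^2)}{(\mu^2 + s^2) (z + s)}
\]
with respect to $m(ds)$, we find that for $\real z \ge 0$, $z \ne \pm i \mu$,
\begin{equation}\label{eq:fractions}
 \frac{\mu \Phi(z)}{M (\mu^2 + z^2)} = P(z) - \laplace G(z) , \qquad \text{where} \quad P(z) = \frac{\mu \cos \thet + z \sin \thet}{\mu^2 + z^2} \, .
\end{equation}

Fix a smooth function $\chi : \R \to [0, 1]$, depending only on $a$, equal to $0$ on $(-\infty, 0]$ and to $1$ on $[2 a, \infty)$. Split $G$ into $H = \chi G$ and $K = (1 - \chi) G$; the latter vanishes outside $(0, 2 a)$. Let $S(x) = \sin(\mu x + \frac{n \pi}{2})$ for $x \in D$, and define
\[
 \tph(x) = S(x) - K(a + x) - \sigma K(a - x) .
\]
This function is bounded, vanishes outside $D$, has parity $\sigma$, and
\begin{equation}\label{eq:l1}
 \|\tph - S\|_{L^1(D)} \le \tfrac{2}{\mu} .
\end{equation}

By~\eqref{eq:mun}, at the endpoints of $D$ we have $S(-a) = \sigma S(a) = \sin \thet$ and $S'(-a) = -\sigma S'(a) = \mu \cos \thet$. Since $-(S'(x) + i \xi S(x)) e^{-i \xi x} / (\mu^2 - \xi^2)$ is a primitive of $S(x) e^{-i \xi x}$ in $D$, it follows that
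\[
 \fourier S(\xi) = e^{i a \xi} P(i \xi) + \sigma e^{-i a \xi} P(-i \xi)
\]
for real $\xi \ne \pm \mu$. Together with~\eqref{eq:fractions} and $K = G - H$, this gives
\begin{equation}\label{eq:fourier}
 \fourier \tph(\xi) = U(\xi) + \sigma U(-\xi) , \qquad U(\xi) = e^{i a \xi} \biggl( \frac{\mu \Phi(i \xi)}{M (\mu^2 - \xi^2)} + \fourier H(\xi) \biggr) .
\end{equation}

\subsection{Estimate of the error}\label{sec:est}

\begin{lemma}\label{lem:error}
We have $\tph \in \domain(A_D)$. The function $R = A_D \tph - \lambda \tph$ is continuously differentiable in $D$, and
\[
 |R(x)| + |R'(x)| \le \frac{C}{M n} \le \frac{C}{n} \qquad \text{for $x \in D$.}
\]
\end{lemma}

\begin{proof}
Let $z = s + i \xi$ with $s > 0$. Since $\chi'$ is smooth and supported in $[0, 2 a]$, repeated integration by parts yields
\[
 |s \laplace \chi(z)| \le |\laplace \chi'(z)| \le C (1 + |z|)^{-7} \le C (1 + s)^{-2} (1 + |\xi|)^{-5} .
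\]
Therefore, by~\eqref{eq:key},
\begin{equation}\label{eq:tail}
 |\fourier H(\xi)| \le \frac{1}{M \mu} \int_{(0, \infty)} |s \laplace \chi(s + i \xi)| \, m(ds) \le \frac{C}{M \mu \lambda} \, (1 + |\xi|)^{-5} .
\end{equation}
Define $h$ by $\fourier h(\xi) = (\psi(\xi^2) - \lambda) \fourier H(\xi)$. As $0 \le \psi(\xi^2) \le \psi(1) (1 + \xi^2)$, we have $|\psi(\xi^2) - \lambda| \le \lambda (1 + \xi^2)$. By~\eqref{eq:tail} and Fourier inversion, $h$ is continuously differentiable and $|h| + |h'| \le C / (M \mu)$. It now suffices to show that $\tph \in \domain(A_D)$ and
\begin{equation}\label{eq:residual}
 R(x) = h(a + x) + \sigma h(a - x) \qquad \text{for $x \in D$.}
\end{equation}

For fixed $n$, \eqref{eq:psimu} gives $\psi(\xi^2) |\Phi(i \xi)|^2 = \psi(\xi^2) \psi_\mu(\xi^2) = O(\xi^2)$ as $|\xi| \to \infty$. Hence $\psi(\xi^2) |\fourier \tph(\xi)|^2 = O(\xi^{-2})$ by~\eqref{eq:fourier} and~\eqref{eq:tail}. Thus $\tph \in \domain(\form)$, and so $\tph \in \domain(\form_D)$ by Section~\ref{sec:op}.

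Next, \eqref{eq:psimu} and $\psi_\mu(\xi^2) = \Phi(i \xi) \Phi(-i \xi)$ imply that
\[
 (\psi(\xi^2) - \lambda) U(\xi) = e^{i a \xi} \fourier h(\xi) - \frac{\lambda}{M \mu} \, \frac{e^{i a \xi}}{\Phi(-i \xi)} \, .
\]
Let $g \in C_c^\infty(D)$ and $g_\sigma(x) = g(x) + \sigma g(-x)$. By~\eqref{eq:fourier},
\begin{align*}
 \form(\tph, g) - \lambda \scalar{\tph, g} & = \frac{1}{2 \pi} \int_\R (\psi(\xi^2) - \lambda) U(\xi) \fourier g_\sigma(-\xi) d\xi \\
 & = \int_D h(a + x) g_\sigma(x) dx - \frac{\lambda}{2 \pi M \mu} \int_\R \frac{e^{i a \xi} \fourier g_\sigma(-\xi)}{\Phi(-i \xi)} \, d\xi .
\end{align*}
In the last integral the numerator $\int_D g_\sigma(x) e^{i \xi (a + x)} dx$ is entire, and it is $O(|\xi|^{-2})$ in the half-plane $\imag \xi \ge 0$. The denominator is continuous in this half-plane, holomorphic in its interior, and its real part is at least $1$. By Cauchy's theorem the integral vanishes. This proves that $\tph \in \domain(A_D)$ and that~\eqref{eq:residual} holds.
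\end{proof}

\subsection{Identification of the eigenvalue}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By~\eqref{eq:l1}, $\|\tph\|_{L^1(D)} \ge \|S\|^2 - \frac{2}{\mu} \ge a - \frac{3}{\mu}$, so $\|\tph\| \ge 1 / C$. Since $\tph$ has parity $\sigma$, its expansion involves only the eigenfunctions $\ph_j$ with $j - n$ even, and
\[
 \|R\|^2 = \sum_{j - n \text{ even}} (\lambda_j - \lambda)^2 \scalar{\tph, \ph_j}^2 .
\]
By Lemma~\ref{lem:error}, one of these $j$ satisfies $|\lambda_j - \lambda| \le \|R\| / \|\tph\| \le C / n$.

Recall that $\lambda \in I_n$ and $\lambda_j \in I_j$. If $j \ne n$, then $|j - n| \ge 2$, so one of the intervals $I_{n-1}$, $I_{n+1}$ lies between $\lambda$ and $\lambda_j$, and its length is at most $C / n$. But by concavity,
\[
 k |I_k| \ge k (\kappa_k^2 - \kappa_{k-1}^2) \psi'(\kappa_k^2) \ge \kappa_k^2 \psi'(\kappa_k^2) \to \infty \qquad \text{as $k \to \infty$.}
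\]
Therefore $j = n$ for all large $n$, and $|\lambda_n - \psi(\mu_n^2)| \le C / n$.
\end{proof}

\subsection{Improved error term}\label{sec:sharp}

So far we have not used the bound for $R'$. It shows that $R$ is nearly orthogonal to oscillating functions, which is also the source of the additional factor $\frac{1}{n}$ in~\cite{z26}. We insert this information directly into~\eqref{eq:bracket}, in the spirit of the Temple--Kato bounds~\cite{k49}.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Let $(e_j, \omega_j)$ denote either $(e_j^\dir, \kappa_j)$ or $(e_j^\neu, \kappa_{j-1})$. Integration by parts, Lemma~\ref{lem:error} and~\eqref{eq:l1} give
\begin{equation}\label{eq:pairings}
 |\scalar{R, \tph}| \le \frac{C}{n^2} \, , \qquad |\scalar{R, e_j}| \le \frac{C}{M n j} \, .
\end{equation}
By~\eqref{eq:window}, $a |\mu - \omega_n| \le \frac{\pi}{2}$. Hence, again by~\eqref{eq:l1}, for large $n$,
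\begin{equation}\label{eq:overlap}
 \scalar{\tph, e_n} \ge \frac{1}{2 \sqrt{a}} \int_{-a}^a \cos((\mu - \omega_n) x) dx - \frac{C}{n} \ge \frac{\sqrt{a}}{\pi} \, .
\end{equation}
If $|j - n| \ge 2$, then $|\omega_j - \mu| \ge |j - n| / C$. Using~\eqref{eq:psimu}, the bound $\psi_\mu(\xi) \le M^2 \max(1, \xi / \mu^2)$ and $\lambda \ge \psi(4)$, we obtain
\[
 \frac{1}{|\psi(\omega_j^2) - \lambda|} = \frac{\mu^2 \psi_\mu(\omega_j^2)}{\lambda |\omega_j^2 - \mu^2|} \le \frac{M^2 \max(\mu, \omega_j)}{\lambda |\omega_j - \mu|} \le C M^2 \biggl( 1 + \frac{j}{|j - n|} \biggr) .
\]
Thus, by~\eqref{eq:pairings} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sum}
 \sum_{|j - n| \ge 2} \frac{\scalar{R, e_j}^2}{|\psi(\omega_j^2) - \lambda|} \le \frac{C}{n^2} \sum_{|j - n| \ge 2} \biggl( \frac{1}{j^2} + \frac{1}{j |j - n|} \biggr) \le \frac{C}{n^2} \, .
\end{equation}

Let $J$ be the set of $j \in \{1, \ldots, n\}$ with $n - j$ even, so that $\lambda_n$ is the $|J|$-th eigenvalue of $A_D$ on functions of parity $\sigma$. Put $Q(u) = \form(u, u) - \lambda \|u\|^2$. For $u = t \tph + v$ with $t \in \R$ and $v \in \domain(\form_D)$,
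\begin{equation}\label{eq:q}
 Q(u) = t^2 \scalar{R, \tph} + 2 t \scalar{R, v} + Q(v) .
\end{equation}
Moreover, if $v$ is orthogonal to $e_n$, then $|t| \le C \|u\|$ by~\eqref{eq:overlap}.

For the upper bound take the Dirichlet basis, and let $v = \sum_{j \in J \setminus \{n\}} v_j e_j$. By~\eqref{eq:bracket}, $Q(v) \le -\sum_j |\psi(\omega_j^2) - \lambda| v_j^2$. We complete the square in each $v_j$ in~\eqref{eq:q}, and we apply~\eqref{eq:pairings} and~\eqref{eq:sum}, to get
\[
 Q(u) \le C n^{-2} t^2 \le C n^{-2} \|u\|^2 .
\]
By~\eqref{eq:overlap}, such functions $u$ form a space of dimension $|J|$, and all of them have parity $\sigma$. The min--max principle gives $\lambda_n \le \lambda + C n^{-2}$.

For the lower bound take the Neumann basis. Choose a non-zero pair $(u, t)$, with $u$ in the span of $\{\ph_j : j \in J\}$, such that $v = u - t \tph$ is orthogonal to $e_j$ for all $j \in J$. This is possible, as there are $|J|$ linear conditions and $|J| + 1$ unknowns. Since $|t| \le C \|u\|$, we have $u \ne 0$. By parity, $v = \sum_{j \ge n + 2} v_j e_j$, and so $Q(v) \ge \sum_j |\psi(\omega_j^2) - \lambda| v_j^2$ by~\eqref{eq:bracket}. Completing the squares as before, we conclude that
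\[
 (\lambda_n - \lambda) \|u\|^2 \ge Q(u) \ge -C n^{-2} t^2 \ge -C n^{-2} \|u\|^2 . \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{cs05}
Z.-Q.~Chen, R.~Song,
\emph{Two-sided eigenvalue estimates for subordinate processes in domains}.
J.~Funct. Anal. 226 (2005) 90--113.

\bibitem{d04}
R.~D.~DeBlassie,
\emph{Higher order PDEs and symmetric stable processes}.
Probab. Theory Relat. Fields 129 (2004) 495--536.

\bibitem{kkm13}
K.~Kaleta, M.~Kwa\'snicki, J.~Ma{\l}ecki,
\emph{One-dimensional quasi-relativistic particle in the box}.
Rev. Math. Phys. 25(8) (2013) 1350014.

\bibitem{kkm16}
K.~Kaleta, M.~Kwa\'snicki, J.~Ma{\l}ecki,
\emph{Asymptotic estimate of eigenvalues of pseudo-differential operators in an interval}.
J.~Math. Anal. Appl. 439(2) (2016) 896--924.

\bibitem{k49}
T.~Kato,
\emph{On the upper and lower bounds of eigenvalues}.
J.~Phys. Soc. Japan 4 (1949) 334--339.

\bibitem{ksv12}
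P.~Kim, R.~Song, Z.~Vondra\v{c}ek,
\emph{Two-sided Green function estimates for killed subordinate Brownian motions}.
Proc. London Math. Soc. 104 (2012) 927--958.

\bibitem{kkms10}
T.~Kulczycki, M.~Kwa\'snicki, J.~Ma{\l}ecki, A.~St\'os,
\emph{Spectral properties of the Cauchy process on half-line and interval}.
Proc. London Math. Soc. 101(2) (2010) 589--622.

\bibitem{k11}
M.~Kwa\'snicki,
\emph{Spectral analysis of subordinate Brownian motions on the half-line}.
Studia Math. 206(3) (2011) 211--271.

\bibitem{k12}
M.~Kwa\'snicki,
\emph{Eigenvalues of the fractional Laplace operator in the interval}.
J.~Funct. Anal. 262 (2012) 2379--2402.

\bibitem{kmr13}
M.~Kwa\'snicki, J.~Ma{\l}ecki, M.~Ryznar,
\emph{First passage times for subordinate Brownian motions}.
Stoch. Proc. Appl. 123 (2013) 1820--1850.

\bibitem{kw26}
M.~Kwa\'snicki, J.~Wszo{\l}a,
\emph{Dirichlet--Neumann bracketing for nonlocal operators}.
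Preprint, 2026, arXiv:2609.24892.

\bibitem{mn14}
R.~Musina, A.~I.~Nazarov,
\emph{On fractional Laplacians}.
Comm. Partial Differential Equations 39 (2014) 1780--1790.

\bibitem{n21}
A.~I.~Nazarov,
\emph{On comparison of fractional Laplacians}.
arXiv:2108.05416, 2021.

\bibitem{rs}
M.~Reed, B.~Simon,
\emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}.
Academic Press, New York, 1978.

\bibitem{ssv}
R.~Schilling, R.~Song, Z.~Vondra\v{c}ek,
\emph{Bernstein Functions: Theory and Applications}, 2nd ed.
De Gruyter Studies in Math. 37, Berlin, 2012.

\bibitem{w26}
J.~Wszo{\l}a,
\emph{Eigenvalues of Hermitian Toeplitz matrices with Fisher--Hartwig symbols}.
Preprint, 2026, arXiv:2610.01498.

\bibitem{z26}
C.~Zhang,
\emph{Eigenvalues and eigenfunctions of the fractional Laplacian on the interval}.
Preprint, 2026, arXiv:2608.23457.

\end{thebibliography}

\end{document}
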